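\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\tilde d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zact}{Z_{\mathrm{act}}}

\title{Dynamic $k$-center on graphs with update time independent of $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $k$-center problem on weighted undirected graphs that change by edge updates. Cruciani, Forster, Goranci, Nazari, and Skarlatos (SODA 2024) obtained a $(4+\epsilon)$-approximation under insertions and a $(2+\epsilon)$-approximation under deletions, both with amortized update time $kn^{o(1)}$.

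Under insertions, we give a $(3+\epsilon)$-approximation with amortized update time $n^{o(1)}$, for every $k$. We also reach the optimal ratio $2+\epsilon$, either with $(1+\delta)k$ centers and update time $\delta^{-4}n^{o(1)}$, or with $k$ centers and update time $k^4n^{o(1)}$. These algorithms are Las Vegas and work against an adaptive adversary. Under deletions, we give a Las Vegas $(2+\epsilon)$-approximation with amortized update time $n^{o(1)}$ against an oblivious adversary. Finally, we show that in the fully dynamic setting a $(2+\epsilon)$-approximation costs, amortized, only a logarithmic factor more than approximate single-source distances.
\end{abstract}

\section{Introduction}

In the \emph{$k$-center problem} we choose at most $k$ points of a metric space, the \emph{centers}, so as to minimize the largest distance from a point to its nearest center. Simple greedy algorithms give a $2$-approximation~\cite{Gon85,HS86}, and every smaller ratio is NP-hard~\cite{HN79}.

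The dynamic version was first studied for point sets, where an update adds or removes a point and distances are supplied by an oracle. In that model a $(2+\epsilon)$-approximation can be maintained with update time $\tilde O(k)$, and the linear dependence on $k$ is unavoidable~\cite{CGS18,BEF23}.

The situation is different when the metric is the shortest-path metric of a graph with $n$ vertices and $m$ edges. There, a $(2+\epsilon)$-approximation can be computed in $\tilde O(m)$ time whatever the value of $k$~\cite{Tho05,ACLM23}, even deterministically~\cite{FNRS26}. Graphs undergoing edge updates were first considered by Cruciani, Forster, Goranci, Nazari, and Skarlatos~\cite{CFGNS24}. Their main result is a randomized $(4+\epsilon)$-approximation for the \emph{incremental} (insertions-only) setting, with amortized update time $kn^{o(1)}$ against an oblivious adversary. They also gave a deterministic \emph{decremental} (deletions-only) $(2+\epsilon)$-approximation with the same update time, and a fully dynamic $(2+\epsilon)$-approximation that makes $O(k)$ calls per update to a single-source shortest paths (SSSP) data structure.

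To our knowledge these bounds have not been improved. Update time $n^{o(1)}$ was known in the incremental setting when $k\cdot\mathrm{polylog}(n)$ centers are allowed. This follows from the first phase of the algorithm in~\cite{CFGNS24}, and Cruciani, Forster, and Skarlatos~\cite{CFS26} proved an analogous result for $(k,z)$-clustering. Compared with the static setting, two losses remain, and we ask:
\begin{center}
\emph{Do edge updates force a factor $k$ in the running time,\\ and do edge insertions force a worse approximation ratio?}
\end{center}

\subsection{Our Contribution}

Let $R^*$ denote the optimal radius with $k$ centers in the current graph. In the partially dynamic results, $m\ge n$ bounds the number of edges, and update times are amortized over $\Theta(m)$ updates. Our main theorem improves both the ratio and the update time of the incremental algorithm of~\cite{CFGNS24}, and it allows a stronger adversary.

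\begin{theorem}\label{thm:three}
For every $k\ge1$ and every constant $\epsilon>0$, there is a randomized incremental $(3+\epsilon)$-approximation algorithm for $k$-center on weighted undirected graphs. Its output is always correct. Against an adaptive adversary, its total update time is w.h.p.\ $m^{1+o(1)}$, that is, $n^{o(1)}$ amortized.
\end{theorem}

The second theorem brings the ratio under insertions down to $2+\epsilon$. It is also the main ingredient of the first.

\begin{theorem}\label{thm:two}
For every $k\ge1$, every $\delta\in(0,1]$, and every constant $\epsilon>0$, there is a randomized incremental algorithm that always maintains at most $(1+\delta)k$ centers of radius at most $(2+\epsilon)R^*$. Against an adaptive adversary, its amortized update time is w.h.p.\ $\delta^{-4}n^{o(1)}$.

In particular, $\delta=1/(k+1)$ gives an incremental $(2+\epsilon)$-approximation algorithm for $k$-center with amortized update time $k^4n^{o(1)}$.
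\end{theorem}

Under deletions we obtain the optimal ratio and almost-linear total time together.

\begin{theorem}\label{thm:dec}
For every $k\ge1$ and every constant $\epsilon>0$, there is a randomized decremental $(2+\epsilon)$-approximation algorithm for $k$-center on weighted undirected graphs. Its output is always correct, and its amortized update time is always at most $kn^{o(1)}$. Against an oblivious adversary, its amortized update time is w.h.p.\ $n^{o(1)}$.
\end{theorem}

Unlike the decremental algorithm of~\cite{CFGNS24}, ours does not estimate the distance from each vertex to its nearest center. It only guarantees that this distance is at most $(2+\epsilon)R^*$.

The factor $k$ also disappears from the fully dynamic bounds of~\cite{CFGNS24} once we amortize.

\begin{theorem}\label{thm:full}
For every $k\ge1$ and every constant $\epsilon>0$, there are fully dynamic $(2+\epsilon)$-approximation algorithms for $k$-center that, after $\tilde O(n^{2.373})$ preprocessing, handle any $\ell$ updates in total time
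\begin{enumerate}
\item $\tilde O((\ell+k)\,n^{1.529})$, deterministically, on unweighted graphs;
\item $\tilde O((\ell+k)\,n^{1.823})$, with randomization and against an adaptive adversary, on weighted graphs.
\end{enumerate}
\end{theorem}

\paragraph{What remains open.}
The ideal incremental result would be ratio $2+\epsilon$, with $k$ centers, in $n^{o(1)}$ amortized time. We prove this only for $k=n^{o(1)}$. For larger $k$, Theorems~\ref{thm:three} and~\ref{thm:two} achieve any two of the three requirements. We do not know how to achieve all three, even with update time $kn^{o(1)}$.

\paragraph{Outline.}
Section~\ref{sec:overview} explains the ideas and their origins, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:reduction} reduces the problem to a single guess of the radius. Section~\ref{sec:inc} proves Theorems~\ref{thm:three} and~\ref{thm:two}. Sections~\ref{sec:dec} and~\ref{sec:full} prove Theorems~\ref{thm:dec} and~\ref{thm:full}.

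\section{Technical Overview}\label{sec:overview}

\paragraph{Guessing the Radius.}
As in~\cite{HS86,CFGNS24}, we fix a guess $r$. At all times we must hold either a solution of radius $O(r)$ or a proof that $R^*>r$. The usual proof is a set of $k+1$ vertices at pairwise distance more than $2r$. It survives deletions, but one insertion can destroy it. In~\cite{CFGNS24} the factor $k$ comes from running $\tilde O(k)$ SSSP instances on the whole graph. We run almost all of our instances on small balls, and we bound the total volume of these balls.

\paragraph{Decremental $k$-Center on Graphs.}
Suppose that $j$ centers are still unused. We spend half of them on random vertices. These hit every ball of volume $\tilde\Omega(m/j)$, a sampling argument familiar from distance oracles~\cite{TZ05}. A vertex that later becomes uncovered therefore has a small ball, and it can be made a center with an SSSP instance confined to that ball. After about $j/2$ such vertices we discard the random centers and repeat with half the budget.

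\subsection{Incremental $k$-Center on Graphs}

\paragraph{Weighted Certificates.}
Under insertions we use a more robust proof that $R^*>r$: a weighting of the vertices in which every ball of radius $r$ carries less than a $1/k$ fraction of the weight. When a heavy ball appears, we lower the weights inside it. This is the multiplicative weights method for covering problems~\cite{PST95}, which Bhattacharya, Kiss, and Saranurak~\cite{BKS23} developed for partially dynamic linear programs with an explicit matrix.

Our matrix, the incidence matrix of vertices and balls, is too large to write down. We therefore work on a weighted sample, in the spirit of~\cite{Cla95,BG95}. On the sample we run a discretized continuous greedy algorithm~\cite{CCPV11}, and we transfer its effect to all vertices with a Cohen-style estimator~\cite{Coh97}. The balls around the sampled vertices could still be too expensive to explore. The key observation is that in this case a few balls cover an unusually large share of the weight, which is progress of a different kind. We never round a fractional solution. We only show that the reweighting cannot continue for long while the static greedy algorithm needs more than $(1+\delta)k$ centers.

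\paragraph{Removing the Extra Centers.}
Suppose we hold $k+j$ centers of radius about $2r$. If the $r$-balls of two centers meet, a common vertex can replace both, at the price of radius about $3r$. So $j$ disjoint pairs of this kind finish the job.

Until then, all but $O(j)$ centers have disjoint $r$-balls, and each of these forces its own optimal center. The part of the graph that they leave uncovered is an instance with budget only $O(j)$. On that instance, a \emph{constant} relative error $\delta$ is an additive error below $j/2$. Hence $O(\log n)$ uses of the previous algorithm reduce the excess to zero. The radius does not accumulate, because pairs are merged only once, at the very end. This final merge is the only reason why the ratio is $3$ rather than $2$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
The graph $G=(V,E,w)$ is undirected and has integer weights in $[1,W]$, where $W=\mathrm{poly}(n)$. We write $d$ for the current distance, $d(v,X)=\min_{x\in X}d(v,x)$, and $B(X,a)=\{v: d(v,X)\le a\}$, with $d(v,\emptyset)=\infty$. A subscript $t$ refers to the graph after $t$ updates. A set is \emph{$a$-separated} if its distinct vertices are at distance more than $a$ from each other. The \emph{volume} of a set $X$ is $\vol(X)=\sum_{v\in X}(1+\deg v)$.

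\paragraph{Dynamic Setting.}
An \emph{oblivious} adversary fixes the updates in advance. An \emph{adaptive} adversary sees the maintained centers, but not the random bits. In the partially dynamic settings we assume that a bound $M=O(m)$ on $\vol(V)$ is known. Under insertions this is no restriction, since restarting whenever $\vol(V)$ doubles costs a constant factor. Arithmetic operations have unit cost, and $\tilde O$ hides factors polylogarithmic in $n$. ``W.h.p.'' means with probability $1-n^{-c}$ for any desired constant $c$, and $C$ denotes a sufficiently large constant. We assume that $n$ is sufficiently large and that $\epsilon\le1$.

\subsection{$k$-Center on Graphs}

The \emph{radius} of a set $S\subseteq V$ is $\max_v d(v,S)$, and $R^*$ is the least radius of a set of at most $k$ vertices. We assume $k<n$, so that $R^*\ge1$. The triangle inequality gives the following.

\begin{observation}\label{obs:sep}
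A ball of radius $a$ contains at most one vertex of a $2a$-separated set. In particular, if there is a $2r$-separated set of size $k+1$, then $R^*>r$.
\end{observation}

\subsection{Partially Dynamic Shortest Paths Algorithms}

\begin{theorem}[\cite{Liu25} for insertions, \cite{BPS21} for deletions]\label{thm:sssp}
Let $\epsilon>0$ be a constant, and let $x$ be a source in an undirected graph with at most $z$ vertices and edges and with integer weights in $[1,W]$. If the graph undergoes only insertions, or only deletions, then a deterministic algorithm explicitly maintains estimates with $d(x,v)\le\dd(v)\le(1+\epsilon)d(x,v)$ for all $v$, in total time $z^{1+o(1)}\,\mathrm{polylog}(W)$.
\end{theorem}

We apply this with $z=O(n^2)$, so the cost is $z\,n^{o(1)}$ even when $z$ is much smaller than $n$. The theorem also gives estimates $d(v,A)\le\dd_A(v)\le(1+\epsilon)d(v,A)$ for a set $A$ of sources. To see this, scale the weights by a large constant, join a super-source to $A$ by unit edges, and set $\dd_A=0$ on $A$. Adding a vertex to $A$ is then an edge insertion.

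\section{Reduction from $k$-Center to a Threshold Problem}\label{sec:reduction}

\begin{definition}
Let $\alpha\ge1$ and $k'\ge k$. The \emph{$(\alpha,k')$-threshold problem} for a radius $r$ asks, for the current graph, either to return at most $k'$ centers of radius at most $\alpha r$, or to report that $R^*>r$.
\end{definition}

\begin{lemma}\label{lem:red}
At most $k'$ centers of radius at most $\alpha(1+\epsilon)R^*$ can be maintained with $O(\log n)$ instances of a dynamic algorithm for the $(\alpha,k')$-threshold problem. Moreover:
\begin{enumerate}
\item In the decremental setting, an instance is needed only until it first reports $R^*>r$.
\item In the incremental setting, an instance is needed only until it first returns a set. The insertions that it receives are independent of its random bits, even if the adversary is adaptive.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_i=(1+\epsilon)^i$ for $0\le i\le \lceil\log_{1+\epsilon}(nW)\rceil$. A solution for $r_i$ has the required radius if $i=0$ or $R^*>r_{i-1}$. If $R^*$ exceeds the largest guess, then $R^*=\infty$ and any vertex is an optimal solution. In general we run all instances and use the smallest guess that returns a set.

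Under deletions, the statement $R^*>r$ stays true once it holds. So we can go through the guesses one at a time, in increasing order.

Under insertions, the radius of a fixed set never grows. So we go through the guesses one at a time, in decreasing order and with fresh random bits, and we output the last set returned. The output is constant while an instance runs. Fix the history before the instance starts and the random bits of the adversary. This determines the sequence of insertions that the adversary makes as long as the output does not change, and the instance receives a prefix of that sequence.
\end{proof}

From now on $r\ge1$ is fixed, and we write
\[
\rho=(1+\epsilon)r .
\]

\section{Incremental $k$-Center on Graphs}\label{sec:inc}

Throughout this section, running time bounds for randomized subroutines assume that the sequence of insertions is independent of their random bits. Lemma~\ref{lem:red} justifies this assumption.

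\subsection{Incremental Exploration of a Ball}

An \emph{exploration} from a vertex $u$ maintains a growing set $K(u)$, initially empty. An \emph{event} is either the addition of one vertex to $K(u)$, or the insertion of an edge with an endpoint in $K(u)$. Each event is announced, together with the new value of $\vol(K(u))$, before it is processed. The exploration may be halted permanently at any announcement or between events. An announced vertex belongs to $K(u)$ even if the exploration is then halted. An exploration that is not halted and has no pending event is \emph{at rest}.

\begin{lemma}\label{lem:explore}
Explorations can be implemented deterministically so that:
\begin{enumerate}
\item $K(u)\subseteq B(u,\rho)$ at all times;
\item $B(u,r)\subseteq K(u)$ whenever the exploration is at rest;
\item the total time is $(1+z)\,n^{o(1)}$, where $z$ is the volume of $K(u)$ after the last processed event.
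\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the subgraph of $G$ formed by $u$ and the edges incident to $K(u)$. We run Theorem~\ref{thm:sssp} on $H$ with source $u$. A vertex outside $K(u)$ whose estimate is at most $\rho$ creates a pending event. Processing an event inserts the corresponding edges into $H$. The graph $H$ has at most $1+z$ vertices and edges, and we restart the data structure whenever its size doubles. This gives the third claim. The first holds because distances in $H$ are at least those in $G$.

For the second, suppose that a path of length at most $r$ from $u$ is not contained in $K(u)$, and let $v$ be its first vertex outside $K(u)$. If all events have been processed, the part of the path up to $v$ lies in $H$. Then the estimate of $v$ is at most $\rho$, so an event is pending, a contradiction.
\end{proof}

Each vertex keeps a list of the running explorations that contain it. An inserted edge is thus passed only to the explorations for which it is an event.

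\subsection{Incremental Covering with $(1+\delta)b$ Centers}\label{sec:cover}

The next theorem allows a set $A$ of centers to be fixed in advance, which we need in Section~\ref{sec:exact}.

\begin{theorem}\label{thm:cover}
Let $G$ be subject to edge insertions, let $A\subseteq V$ be fixed, let $b$ be an integer, and let $\delta\in[1/n,1]$. There is a randomized algorithm that, initially and after each insertion,
\begin{itemize}
\item either \emph{waits}, in which case $V\setminus B(A,2r)$ cannot be covered by at most $b$ balls of radius $r$,
\item or \emph{stops} and returns a set $I$ with $|I|\le(1+\delta)b$ such that $A\cup I$ has radius at most $2(1+\epsilon)\rho$.
\end{itemize}
Both guarantees always hold. The total time is w.h.p.\ $\delta^{-4}Mn^{o(1)}$.
\end{theorem}

We maintain the estimates $\dd_A$ by Theorem~\ref{thm:sssp}. Note that $\dd_A(v)>2\rho$ implies $d(v,A)>2r$. If $b<0$, we wait forever. If $b=0$, we wait until $\dd_A\le2\rho$ everywhere and then return $\emptyset$. If $b\ge n$, we return $V$. So assume $1\le b<n$.

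\subsubsection{Overview of the Algorithm}

We use the parameters
\[
\gamma=\frac{\delta}{100},\qquad
q=\max\Bigl\{1,\Bigl\lfloor\frac{\gamma b}{8}\Bigr\rfloor\Bigr\},\qquad
s=\Bigl\lceil \frac{Cb\log^2n}{\gamma^2}\Bigr\rceil,\qquad
\Lambda=\frac{8Ms}{b}.
\]
Note that $q/b\ge\gamma/16$. The algorithm keeps a positive weight $y(v)$ for every vertex, initially $1$. It works in \emph{epochs}, and $y$ changes only at the end of an epoch. An epoch may span many insertions, and several epochs may take place between two insertions. Each epoch consists of four parts.

\paragraph{1. Test.}
Start with $I=\emptyset$. While some vertex $v$ has $\dd_{A\cup I}(v)>2(1+\epsilon)\rho$, add $v$ to $I$. By Theorem~\ref{thm:sssp} this takes $Mn^{o(1)}$ time (see~\cite{FNRS26} for a faster version). Afterwards $A\cup I$ has radius at most $2(1+\epsilon)\rho$, the set $I$ is $2\rho$-separated, and $I\cap B(A,2\rho)=\emptyset$. If $|I|\le(1+\delta)b$, stop and return $I$.

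\paragraph{2. Sampling.}
Let $p$ be the probability distribution on $V$ proportional to $y$. Draw $u_1,\dots,u_s$ independently from $p$. Each sample $i$ gets a \emph{mass} $a_i=1$ and its own exploration from $u_i$, with set $K_i$. Let $z_i$ be the minimum of $M/q$ and the last announced volume of $K_i$. Let $X$ be an empty list of vertices; it may later contain repetitions.

\paragraph{3. Covering the sample.}
All samples are \emph{active} at first. An active sample $i$ becomes inactive, and its exploration is halted, as soon as one of the following happens.
\begin{itemize}
\item It is \emph{retired}: $\dd_A(u_i)\le2\rho$. In this case we also set $a_i=0$.
\item It is \emph{frozen}: the announced volume of $K_i$ exceeds $M/q$.
\item It is \emph{exhausted}: $a_i<\gamma$.
\end{itemize}
We maintain
\[
Z=\sum_{i=1}^s a_i,\qquad \Zact=\sum_{i\text{ active}}a_i,\qquad
L(c)=\sum_{i\text{ active},\ c\in K_i}a_i\quad(c\in V).
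\]
This part ends \emph{by volume} as soon as $\sum_iz_i\ge\Lambda$, and it ends \emph{by coverage} as soon as $Z\le s/e$. Until then, we process all retirements and all pending events, and we perform the following whenever it applies.
\begin{quote}
\emph{Step.} If some vertex $c$ has $L(c)\ge\Zact/b$, append $c$ to $X$ and multiply $a_i$ by $1-\gamma$ for every active $i$ with $c\in K_i$.
\end{quote}
When nothing is left to do, the algorithm waits for the next insertion.

\paragraph{4. Reweighting.}
We multiply each $y(v)$ by a factor $\mu(v)$, which is computed in the current graph as follows.
\begin{itemize}
\item \emph{After an end by volume.} Choose a set $Y$ of at most $q$ vertices by the greedy maximum coverage algorithm, with the aim of intersecting as many of the sets $K_1,\dots,K_s$ as possible. Let $\mu=1/2$ on $B(Y,\rho)$ and $\mu=1$ elsewhere.
\item \emph{After an end by coverage.} For $Y\subseteq V$, let $U(Y)=V\setminus\bigl(B(A,2\rho)\cup B(Y,\rho)\bigr)$. Let $\mathbf Y$ be the random set obtained by keeping each entry of $X$ independently with probability $\gamma$. Draw $N=\lceil C\gamma^{-2}\log n\rceil$ independent copies of $\mathbf Y$, and compute $U(\cdot)$ for each of them by Dijkstra's algorithm. Let $\hat f(v)$ be the fraction of these $N$ sets that contain $v$, and let $\mu(v)=\hat f(v)+\gamma$.
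\end{itemize}

\subsubsection{Analysis of the Algorithm}

The guarantee on stopping is checked by the test. We next prove the guarantee on waiting and bound the number of steps. We then show that every epoch makes progress, which bounds the number of epochs.

\begin{lemma}\label{lem:wait}
Whenever the algorithm waits, $V\setminus B(A,2r)$ cannot be covered by at most $b$ balls of radius $r$. Moreover, $\gamma|X|\le(1+8\gamma)b$ in every epoch.
\end{lemma}

\begin{proof}
Consider a moment at which part~3 has not ended. If $q=1$, no sample is frozen, because $\vol(V)\le M$. Otherwise $q\le\gamma b/8$, and since a frozen sample has $z_i=M/q$, at most $\Lambda q/M=8qs/b\le\gamma s$ samples are frozen. The exhausted samples have total mass at most $\gamma s$, and the retired ones have mass $0$. Using $Z>s/e$, we get
\begin{equation}\label{eq:active}
\Zact\ge Z-2\gamma s\ge(1-6\gamma)Z>0 .
\end{equation}

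When the algorithm waits, every active sample $i$ satisfies $d(u_i,A)>2r$ and $B(u_i,r)\subseteq K_i$. So the active samples in a ball $B(c,r)$ have total mass at most $L(c)<\Zact/b$. Hence $b$ balls miss some active sample.

By~\eqref{eq:active}, each step multiplies $Z$ by at most $1-\gamma(1-6\gamma)/b$, and $Z$ never increases. So there are at most $\lceil b/(\gamma(1-6\gamma))\rceil$ steps. As $\gamma\le1/100$ and $b\ge1$, this gives $\gamma|X|\le b/(1-6\gamma)+\gamma\le(1+8\gamma)b$.
\end{proof}

For $T\subseteq V$, let $\hat p(T)=|\{i:u_i\in T\}|/s$. Put $\lambda=12b+\lceil\log_2(1/\gamma)\rceil$. For an epoch that ends by coverage, define, in the graph at its end,
\[
f(v)=\Pr[v\in U(\mathbf Y)]=
\begin{cases}(1-\gamma)^{\nu(v)}&\text{if } d(v,A)>2\rho,\\ 0&\text{otherwise,}\end{cases}
\]
where $\nu(v)$ is the number of entries of $X$ within distance $\rho$ of $v$. We call an epoch \emph{good} if both of the following hold.
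\begin{enumerate}[label=(G\arabic*)]
\item For every time $t$ and every $Y\subseteq V$ with $|Y|\le\lambda$, both $T=B_t(Y,\rho)$ and $T=U_t(Y)$ satisfy $|\hat p(T)-p(T)|\le\gamma/16$.
\item If the epoch ends by coverage, then $|\hat f(v)-f(v)|\le\gamma$ for all $v$.
\end{enumerate}

\begin{lemma}\label{lem:good}
Conditioned on all earlier epochs, an epoch is good w.h.p.
\end{lemma}

\begin{proof}
The sets in (G1) depend only on $A$ and on the sequence of insertions, and not on the samples. Since $\lambda=O(b\log n)$, there are $\exp(O(b\log^2n))$ such sets. By Hoeffding's inequality, each violates (G1) with probability at most $2\exp(-s\gamma^2/128)$, so a union bound applies. The copies of $\mathbf Y$ are drawn after $X$ and the end time are determined. Thus (G2) follows from Hoeffding's inequality and a union bound over $v$.
\end{proof}

For a nonempty set $J\subseteq V$, define the potential
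\[
\Phi_J(y)=\ln\sum_{v\in V}y(v)-\frac1{|J|}\sum_{v\in J}\ln y(v).
\]
It equals $\ln n$ initially. It is never negative, because the total weight is at least the geometric mean of the weights on $J$.

\begin{lemma}\label{lem:progress}
Consider a good epoch that reaches part~4. Let $J$ be any set with $|J|>(1+\delta)b$ that, at the end of the epoch, is $2\rho$-separated and disjoint from $B(A,2\rho)$. Then the reweighting decreases $\Phi_J$ by at least $\gamma/60$.
\end{lemma}

\begin{proof}
The change of the potential is
\[
\Delta=\ln\E_{v\sim p}[\mu(v)]-\frac1{|J|}\sum_{v\in J}\ln\mu(v).
\]

\emph{End by volume.} Imagine drawing $q$ vertices independently, each with probability proportional to its current volume. Since $z_i\le\vol(K_i)$ and $qz_i\le M$, they intersect $K_i$ with probability at least
\[
1-e^{-qz_i/M}\ge(1-1/e)\,qz_i/M .
\]
Hence some set of at most $q$ vertices intersects at least $(1-1/e)q\Lambda/M=8(1-1/e)qs/b$ of the sets $K_i$. The greedy algorithm achieves a $1-1/e$ fraction of the optimum~\cite{NWF78}, so $Y$ intersects at least $3qs/b$ of them.

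If $Y$ intersects $K_i$, then $u_i\in B(Y,\rho)$. As $q\le\lambda$, (G1) gives $p(B(Y,\rho))\ge3q/b-\gamma/16\ge2q/b$. Therefore $\E_p[\mu]\le1-q/b$. On the other hand, $B(Y,\rho)$ contains at most $q$ vertices of $J$, by Observation~\ref{obs:sep}. Thus
\[
\Delta\le-\frac qb+\frac{q\ln2}{|J|}\le-0.3\,\frac qb\le-\frac{\gamma}{60}.
\]

\emph{End by coverage.} We first claim that $f(u_i)\le a_i$ for every sample $i$. If $i$ was retired, then $d(u_i,A)\le2\rho$ and $f(u_i)=0$. Otherwise, each factor $1-\gamma$ in $a_i$ comes from a different entry of $X$ that lies in $K_i\subseteq B(u_i,\rho)$. This proves the claim, and hence
\[
\E\bigl[\hat p(U(\mathbf Y))\bigr]=\frac1s\sum_{i=1}^sf(u_i)\le\frac Zs\le\frac1e ,
\]
where the expectation is over $\mathbf Y$ only.

By Lemma~\ref{lem:wait}, the expected number of entries of $X$ kept in $\mathbf Y$ is at most $2b$. Since $\lambda\ge12b$, the Chernoff bound gives $\Pr[|\mathbf Y|>\lambda]\le2^{-\lambda}\le\gamma$. With (G1) we obtain
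\[
\E_p[f]=\E\bigl[p(U(\mathbf Y))\bigr]\le\frac1e+\frac{\gamma}{16}+\gamma\le\frac1e+2\gamma .
\]
By (G2) we have $f\le\mu\le f+2\gamma$. It follows that $\E_p[\mu]\le1/e+4\gamma\le e^{-1+11\gamma}$.

Every entry of $X$ is within distance $\rho$ of at most one vertex of $J$, so $\sum_{v\in J}\nu(v)\le|X|$. We now use $\mu\ge f$, the fact that $J$ avoids $B(A,2\rho)$, and $-\ln(1-\gamma)\le\gamma/(1-\gamma)$:
\[
-\frac1{|J|}\sum_{v\in J}\ln\mu(v)\le\frac{\gamma|X|}{(1-\gamma)|J|}
\le\frac{1+8\gamma}{(1-\gamma)(1+\delta)}\le\frac{1+10\gamma}{1+\delta}\le1-45\gamma .
\]
The last inequality holds because $\delta=100\gamma\le1$. Altogether $\Delta\le-34\gamma$.
\end{proof}

\begin{lemma}\label{lem:epochs}
W.h.p.\ there are $O(\gamma^{-1}\log n)$ epochs.
\end{lemma}

\begin{proof}
Let $\tau=\lfloor60\gamma^{-1}\ln n\rfloor+1$. By Lemma~\ref{lem:good}, w.h.p.\ all of the first $\tau$ epochs that take place are good. Suppose that epoch $\tau+1$ takes place and that its test does not stop the algorithm. Let $J$ be the set computed by this test. Then $|J|>(1+\delta)b$, and $J$ is $2\rho$-separated and disjoint from $B(A,2\rho)$.

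Distances were at least as large at all earlier times, so $J$ had the same properties at the end of each of the first $\tau$ epochs. By Lemma~\ref{lem:progress}, $\Phi_J$ has decreased by more than $\ln n$, which is impossible. It does not matter that $J$ depends on the random bits, since the definition of a good epoch does not involve $J$.
\end{proof}

\paragraph{Running time.}
Consider one epoch. The test takes $Mn^{o(1)}$ time, and sampling takes $\tilde O(n+s)$ time. Both $s$ and $\Lambda$ are $\tilde O(M/\gamma^2)$.

An event is processed only if it neither freezes its sample nor ends the epoch. So the processed volumes sum to at most $\Lambda$, and $\sum_i|K_i|\le\Lambda+s$. By Lemma~\ref{lem:explore}, the explorations take $(\Lambda+s)n^{o(1)}$ time.

We store the values $L(c)$ in a heap and keep, for each $c$, a list of the active samples $i$ with $c\in K_i$. Changing $a_i$ or deactivating $i$ then costs $\tilde O(1+|K_i|)$. The mass of a sample changes $O(\gamma^{-1}\log(1/\gamma))$ times before it is exhausted. Hence all steps together cost $\tilde O((\Lambda+s)/\gamma)=\tilde O(M/\gamma^3)$.

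Reweighting takes $\tilde O(\Lambda+s+M)$ time after an end by volume, and $\tilde O(N(M+|X|))=\tilde O(M/\gamma^3)$ time after an end by coverage. An epoch therefore costs $\gamma^{-3}Mn^{o(1)}$. Together with Lemmas~\ref{lem:wait} and~\ref{lem:epochs}, this proves Theorem~\ref{thm:cover}.

\subsection{Incremental Covering with $k$ Centers}\label{sec:exact}

\begin{theorem}\label{thm:exact}
There is a randomized incremental algorithm that solves the $(3(1+\epsilon)^2,k)$-threshold problem until it first returns a set. It is always correct, and its total time is w.h.p.\ $Mn^{o(1)}$.
\end{theorem}

\subsubsection{Overview of the Algorithm}

Let $\sigma=2(1+\epsilon)\rho$. The algorithm works in \emph{phases}. A phase starts from a set $D$ of radius at most $\sigma$ and size $k+j$, where $j\ge1$. The first phase has $D=V$. Within a phase, let $h=\lceil j/12\rceil$.

\paragraph{Pairing.}
Every $x\in D$ starts an exploration and is initially \emph{live}. The sets $K(x)$ of the live vertices are kept pairwise disjoint by the first of the following two rules, which takes precedence over the second.
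\begin{itemize}
\item Suppose the exploration from $x$ announces a vertex $v$ that lies in $K(x')$ for another live $x'$. Then $x$ and $x'$ form a \emph{pair} with \emph{meeting point} $v$. Both cease to be live, and both explorations are halted.
\item Suppose the announced volume of $K(x)$ exceeds $M/h$. Then the exploration from $x$ is halted, and $x$ is \emph{frozen}. It stays live, keeps its set $K(x)$, and can still be paired later.
\end{itemize}
At the start of the phase, and after each insertion, we first bring all running explorations to rest. Let $\pi$ be the number of pairs formed in the phase so far. As soon as $\pi=j$, the algorithm returns the live vertices together with the meeting points.

\paragraph{Rounds.}
A phase is divided into \emph{rounds}, and the first round starts when the explorations first come to rest. At the start of a round, let $\pi_0$ be the value of $\pi$ and let $A$ be the set of live vertices. We start a new instance of Theorem~\ref{thm:cover} with this set $A$ and with
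\[
b=k-|A|+3(h-1),\qquad\delta=1/5 .
\]
If after an insertion the explorations come to rest with $\pi\ge\pi_0+h$, we discard the instance and start a new round. Otherwise we pass the insertion to the instance.

If the instance waits, we report $R^*>r$. If it returns a set $I$, the phase ends. In that case we return $A\cup I$ if $|A\cup I|\le k$, and otherwise we start a new phase with $D=A\cup I$.

\subsubsection{Analysis of the Algorithm}

\begin{lemma}\label{lem:returned}
A set returned by the algorithm has at most $k$ vertices and radius at most $3(1+\epsilon)^2r$.
\end{lemma}

\begin{proof}
A set of the form $A\cup I$ has radius at most $\sigma$ by Theorem~\ref{thm:cover}. If $\pi=j$, the returned set has size at most $(k+j)-2j+j=k$. Every vertex of $D$ is then live or within distance $\rho$ of a meeting point. So the radius is at most $\sigma+\rho\le3(1+\epsilon)^2r$.
\end{proof}

\begin{lemma}\label{lem:report}
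Whenever the algorithm reports $R^*>r$, this is correct.
\end{lemma}

\begin{proof}
Let $A'\subseteq A$ consist of the vertices that are still live and are not frozen. At most $2(h-1)$ vertices of $A$ have been paired in the current round. The live frozen vertices have disjoint sets of volume more than $M/h$ each, so there are at most $h-1$ of them. Hence
\[
|A'|\ge|A|-3(h-1)=k-b .
\]
The explorations from $A'$ are at rest, so the balls $B(x,r)\subseteq K(x)$ with $x\in A'$ are pairwise disjoint.

Suppose that some set $S$ with $|S|\le k$ has radius at most $r$. Each of these disjoint balls contains a vertex of $S$, so at most $b$ vertices of $S$ lie outside $B(A,r)$. The $r$-balls around the vertices of $S\cap B(A,r)$ are contained in $B(A,2r)$. Therefore at most $b$ balls of radius $r$ cover $V\setminus B(A,2r)$. This contradicts the fact that the instance of Theorem~\ref{thm:cover} waits.
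\end{proof}

\begin{lemma}\label{lem:halving}
Every phase has at most $12$ rounds, and there are $O(\log n)$ phases.
\end{lemma}

\begin{proof}
The value $\pi_0$ grows by at least $h$ from one round to the next, and $0\le\pi_0<j\le12h$. This proves the first claim.

For the second, note that $|A|=k+j-2\pi_0$ and $3(h-1)<j/4$. Hence $b=2\pi_0-j+3(h-1)<5j/4$. If the instance returns $I$, then
\[
|A\cup I|\le|A|+b+\frac b5=k+3(h-1)+\frac b5<k+\frac j4+\frac j4 .
\]
So $j$ more than halves from each phase to the next.
\end{proof}

\paragraph{Running time.}
In one phase at most $2j$ vertices are paired, and each of them has processed volume at most $M/h$. This sums to at most $24M$. The vertices that stay live have disjoint sets, of total volume at most $M$. By Lemma~\ref{lem:explore}, pairing takes $Mn^{o(1)}$ time per phase.

By Lemma~\ref{lem:halving}, there are $O(\log n)$ instances of Theorem~\ref{thm:cover}. Each uses fresh random bits and has $\delta=1/5$, so each takes $Mn^{o(1)}$ time w.h.p. Together with Lemmas~\ref{lem:returned} and~\ref{lem:report}, this proves Theorem~\ref{thm:exact}.

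\subsection{Incremental $k$-Center on Graphs: Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Lemma~\ref{lem:red} and Theorem~\ref{thm:exact} give the ratio $3(1+\epsilon)^3\le3+21\epsilon$. The total time is w.h.p.\ $Mn^{o(1)}=m^{1+o(1)}$, also against an adaptive adversary. It remains to rescale $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $\delta\le1/(k+1)$ we have $\lfloor(1+\delta)k\rfloor=k$, so we may assume $\delta\ge1/(k+1)\ge1/n$. With $A=\emptyset$ and $b=k$, Theorem~\ref{thm:cover} solves the $(2(1+\epsilon)^2,\lfloor(1+\delta)k\rfloor)$-threshold problem until it first returns a set. Apply Lemma~\ref{lem:red} and rescale $\epsilon$.
\end{proof}

\section{Decremental $k$-Center on Graphs}\label{sec:dec}

\begin{theorem}\label{thm:decthr}
There is a randomized decremental algorithm that solves the $(2(1+\epsilon),k)$-threshold problem until it first reports $R^*>r$. It is always correct, and its total time is always at most $kMn^{o(1)}$. Against an oblivious adversary, its total time is w.h.p.\ $Mn^{o(1)}$.
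\end{theorem}

\subsection{Overview of the Algorithm}

As in~\cite{CFGNS24}, we grow a $2r$-separated set $P$, initially empty. The new elements are the temporary random centers and the local data structures. In this section, volumes are measured in the initial graph, and $M=\vol(V)$.

The algorithm works in phases. If $|P|>k$ at the start of a phase, it reports $R^*>r$. Otherwise, let $j=k-|P|$ and $h=\lfloor j/2\rfloor$. We form a set $H$ by drawing $h$ vertices independently, each with probability proportional to its volume. We also start with an empty set $F$ of new centers. The output is $P\cup H\cup F$.

We run Theorem~\ref{thm:sssp} on $G$ with source set $P\cup H$, and we call this the \emph{global structure}. Each $v\in F$ has a \emph{local structure}: an instance of Theorem~\ref{thm:sssp} with source $v$, on the subgraph induced by the ball $B(v,2r)$ as it was when $v$ joined $F$. A deletion is passed to all structures that contain the edge.

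A structure \emph{holds} a vertex if it contains that vertex and gives it an estimate of at most $2\rho$. For every vertex we count the structures that hold it. At the start of the phase, and after each deletion, we do the following as long as some vertex $v$ is not held.
\begin{itemize}
\item If $|F|<j-h$, add $v$ to $F$. Compute $B(v,2r)$ by a truncated run of Dijkstra's algorithm, and start the local structure of $v$.
\item Otherwise, replace $P$ by $P\cup F\cup\{v\}$, discard $H$ and all structures, and start a new phase.
\end{itemize}

\subsection{Analysis of the Algorithm}

\begin{lemma}\label{lem:held}
A vertex $v$ that is not held satisfies $d(v,P\cup H\cup F)>2r$.
\end{lemma}

\begin{proof}
If $d(v,P\cup H)\le2r$, then the global structure holds $v$. Suppose $d(v,x)\le2r$ for some $x\in F$. A shortest path from $x$ to $v$ lies in the current ball $B(x,2r)$, and balls only shrink. So the path lies in the subgraph of the local structure of $x$, and that structure holds $v$.
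\end{proof}

By Lemma~\ref{lem:held}, and because distances never decrease, $P\cup F$ is always $2r$-separated. So the report $R^*>r$ is correct by Observation~\ref{obs:sep}. Until then, the output has at most $|P|+h+(j-h)=k$ vertices. Every vertex is held after each update, so the radius of the output is at most $2\rho$.

\paragraph{Running time.}
A completed phase adds $j-h+1$ vertices to $P$, so the next value of $j$ is $h-1<j/2$. Hence there are $O(\log n)$ phases, and the global structures take $Mn^{o(1)}$ time in total. A local structure, including the run of Dijkstra's algorithm, takes $\vol(B(v,2r))\,n^{o(1)}$ time. At most $k$ local structures are ever created, which gives the unconditional bound $kMn^{o(1)}$.

Now let the adversary be oblivious, and fix a phase. If $h=0$, the phase has at most one local structure. Suppose $h\ge1$. The balls $B_t(v,2r)$ do not depend on $H$, and there are at most $n(m+1)$ of them. A ball of volume more than $CM\ln(n)/h$ avoids $H$ with probability at most $n^{-C}$. So w.h.p.\ all such balls intersect $H$.

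By Lemma~\ref{lem:held}, the ball of a vertex that joins $F$ avoids $H$, so its volume is at most $CM\ln(n)/h$. Since $|F|\le j-h\le2h$, the local structures of the phase have total volume $O(M\log n)$. This proves Theorem~\ref{thm:decthr}.

\subsection{Decremental $k$-Center on Graphs: Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Combine Theorem~\ref{thm:decthr} with Lemma~\ref{lem:red}. The ratio is $2(1+\epsilon)^2$, and we rescale $\epsilon$.
\end{proof}

\section{Fully Dynamic $k$-Center on Graphs}\label{sec:full}

The fully dynamic algorithm of~\cite{CFGNS24} attaches $k$ centers to a super-source from scratch after every update. We also use a super-source, but we keep the centers and repair the set only where an insertion damages it.

\begin{theorem}\label{thm:fullred}
Suppose that $(1+\epsilon/2)$-approximate single-source distances can be maintained under edge insertions and deletions, against an adaptive adversary, with worst-case update time $T$. Then the $(2(1+\epsilon)^2,k)$-threshold problem can be solved with two such data structures. Apart from their initialization, any $\ell$ updates take total time $O((\ell+k)(T+n))$.
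\end{theorem}

\begin{proof}
Each data structure runs on $G$ together with a super-source, which we join to a set $A$ by unit edges. Subtracting $1$ from the estimates, and using $0$ on $A$, gives $d(v,A)\le\dd_A(v)\le(1+\epsilon)d(v,A)$, since nonzero distances are at least $1$. The first structure maintains $\dd_P$ for a set $P$ of at most $k+1$ vertices, initially empty. The second supplies $\dd_{\{u\}}$ for any vertex $u$ in $O(T+n)$ time, by attaching and then detaching $u$.

Just before an edge $\{u,v\}$ is inserted, we remove from $P$ every $x$ with $\dd_{\{u\}}(x)\le\rho$ or $\dd_{\{v\}}(x)\le\rho$. Initially and after every update, while $|P|\le k$ and some vertex $x$ has $\dd_P(x)>2(1+\epsilon)\rho$, we add $x$ to $P$. If $|P|=k+1$, we report $R^*>r$. Otherwise we return $P$, which has radius at most $2(1+\epsilon)^2r$.

The report is correct because $P$ stays $2r$-separated. Indeed, an added vertex is at distance more than $2\rho$ from $P$, and deletions do not decrease distances. The centers that survive an insertion were at distance more than $r$ from both $u$ and $v$, so any path between two of them through the new edge is longer than $2r$.

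It remains to count the changes to $P$. For the analysis, a vertex is \emph{unmarked} when it enters $P$. It becomes \emph{marked} if, just before the insertion of an edge, it is within distance $\rho$ of an endpoint of that edge. By the argument of the previous paragraph, the unmarked centers are always $2\rho$-separated. By Observation~\ref{obs:sep}, an insertion therefore marks at most two new centers. Only marked centers are removed. So $\ell$ updates cause at most $2\ell$ removals and at most $2\ell+k+1$ additions, each of which costs $O(T+n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
For constant $\epsilon$, one can take $T=O(n^{1.529})$ deterministically on unweighted undirected graphs~\cite{BFN22}. On weighted graphs one can take $T=\tilde O(n^{1.823})$, with a randomized algorithm that works against an adaptive adversary~\cite{BN19}. Both have preprocessing time $\tilde O(n^{2.373})$. Combine Theorem~\ref{thm:fullred} with Lemma~\ref{lem:red} and rescale $\epsilon$.
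\end{proof}

\end{document}
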